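# Reachability in Safe Generalized Timed Automata: A Short Proof by Retiming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized timed automata (GTA) combine history clocks, future clocks and diagonal constraints. Akshay, Gastin, Govind, Joshi and Srivathsan proved that reachability is decidable for safe GTA, by showing that a simulation between reachable zones is finite. We give a short proof of both statements. It relabels the dates occurring in a run with one explicit map, and needs no distance graphs and no invariants of zones. The same argument shows that the problem is PSPACE-complete, which settles a question left open in their paper.

## 1 Introduction

The clocks of a timed automaton measure time since past events [4], whereas timers [8] and event-predicting clocks [5] measure time until future ones. The *generalized timed automata* (GTA) of Akshay, Gastin, Govind, Joshi and Srivathsan [1] have both kinds of variables and allow constraints on their differences. Reachability is undecidable for the full model. The main theorem of [1] is that it is decidable for *safe* GTA, by an enumeration of zones pruned with a simulation.

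The hard part is termination. The proof in [1, Sections 6–8] represents zones by distance graphs over an extended algebra of weights. It establishes a closure property of reachable zones and derives four bounds on their weights. It then examines eight kinds of negative cycles to show that the simulation is finite.

An example in the style of [11, 3] shows both the difficulty and a way around it. Take a history clock $y$, a future clock $x$, a loop that tests $y=1$ and resets $y$, and an exit guarded by $x=0\wedge y=0$. From $y=0$ and $x=-k$, the exit is possible after exactly $k$ iterations. So no finite partition of valuations determines what can happen next. What has *already* happened is much less sensitive to $x$. A run ending with $x=-5$ could have guessed a deadline two units later and ended with $x=-7$, and no guard would have noticed.

Diagonal constraints threaten this reasoning, since the deadline being moved may have been compared with older deadlines that were later discarded. Safety ensures that those discarded deadlines lie in the past. A deadline far in the future is therefore far from all of them, and can still be moved. We develop this observation as follows.

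1. We assign to each run one of finitely many *types*. Given two runs of the same type, we retime the first so that its last valuation simulates the last valuation of the second (Lemma 13).
2. Finiteness of the simulation (Theorem 14) follows by counting sets of types. This gives termination of the zone algorithm, and decidability (Theorem 3).
3. The same lemma bounds the length of a shortest accepting run, and yields PSPACE-completeness (Theorem 16). The bounds stated in [1] are PSPACE-hardness and membership in EXPSPACE, and we know of no later improvement.

*Related works.* The model, the algorithm and the finiteness theorem are from [1]. That paper extends the treatment of diagonal-free event-clock automata in [2], which in turn builds on the $\mathcal G$-simulation of [10].

Both ingredients of our retiming have precedents. Geeraerts, Raskin and Sznajder [11] used the freedom to alter distant predictions in their *weak time successors*, without diagonal guards. The closure property in [1, Section 7] expresses this freedom for safe GTA, and the liveness algorithm of [3], which builds on the finiteness result of [1], also modifies runs. Deforming time by an increasing bijection that commutes with integer shifts is a standard view of regions [4], used explicitly by Bojańczyk and Lasota [6]. Our contribution is to perform both operations at once on a whole run, so that nothing needs to be known about the shape of zones.

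For event-clock automata with diagonal constraints, Bozzelli, Montanari and Peron [7] obtain decidability by a different route, a translation to timed automata. We use no result of [1, 2, 3] without proof.

*Structure of the paper.* Sections 2 and 3 recall the model and state the main theorem. Section 4 recalls the algorithm and checks its partial correctness. The new argument is in Section 5. Section 6 deduces finiteness, Section 7 treats complexity, and Section 8 concludes.

## 2 Generalized timed automata

### 2.1 Clocks, valuations and constraints

Let $X=X_H\uplus X_F$ be a finite set of *history* and *future* clocks, and let $X_0=X\cup\{0\}$. A *valuation* is a map $v\colon X_0\to\overline{\mathbb R}=\mathbb R\cup\{\pm\infty\}$ with $v(0)=0$, $v(x)\ge0$ on $X_H$, and $v(x)\le0$ on $X_F$.

Adding a real number leaves $\pm\infty$ unchanged. The difference $\alpha-\beta$ is $+\infty$ if $\alpha=+\infty$ or $\beta=-\infty$. It is $-\infty$ in the other cases with an infinite argument. In particular, when one argument is infinite, replacing a finite argument by another real does not change the difference.

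An *atom* has the form $x-y\triangleleft c$, with $x,y\in X_0$, ${\triangleleft}\in\{<,\le\}$ and $c\in\mathbb Z\cup\{\pm\infty\}$. It holds in $v$ if $v(x)-v(y)\triangleleft c$. It is *diagonal* if $x,y\in X$, and *$K$-bounded* if $c$ is infinite or $|c|\le K$. A *guard* is a conjunction of atoms. We use the usual abbreviations, such as $x\le 0$ and $x=-\infty$.

For real $\delta\ge0$, the map $v+\delta$ adds $\delta$ to every clock of $X$. We evaluate atoms in $v+\delta$ even if some future clock has become positive. The truth of a diagonal atom does not depend on $\delta$.

### 2.2 Programs and automata

For $R\subseteq X$, the *change* $[R]$ resets the history clocks of $R$ to $0$. It also *releases* the future clocks of $R$, giving each an arbitrary value in $[-\infty,0]$. Other clocks keep their values. A *program* is a sequence
$$\langle g_1;[R_1];\dots;g_k;[R_k];g_{k+1}\rangle$$
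of guards and changes. It is executed from left to right in zero time, and each guard must hold when it is reached.

**Definition 1 ([1]).** A *GTA* $\mathcal A$ consists of a finite set of states $Q$, clocks $X$, finitely many transitions $(q,a,\mathrm{prog},q')$ labelled by a letter and a program, an initial state $q_0$ with a guard $g_0$, and a set of final states $Q_f$ with a guard $g_f$.

A *configuration* is a pair $(q,v)$ of a state and a valuation. A *delay* leads from $(q,v)$ to $(q,v+\delta)$, provided $v+\delta$ is a valuation. A transition $(q,a,\mathrm{prog},q')$ leads from $(q,v)$ to $(q',v')$ if $\mathrm{prog}$ can transform $v$ into $v'$.

A *run* is a finite sequence of such moves, starting from some $(q_0,v)$ with $v\models g_0$. Its sequence of transitions is its *path*. A configuration $(q,v)$ is *accepting* if $q\in Q_f$ and $v\models g_f$, and a run is accepting if it ends in such a configuration.

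## 3 The reachability problem for safe GTA

The *reachability problem* asks whether a given GTA has an accepting run.

**Definition 2 ([1]).** A GTA is *safe* if there is a set $X_D\subseteq X_F$ such that, in each of its programs,

- if an atom $x-y\triangleleft c$ has $x,y\in X_F$, then $x,y\in X_D$;
- if $x\in X_D\cap R_i$, then $g_i$ contains $x=0$ or $x=-\infty$.

The definition in [1] also requires $g_0$ to set every history clock to $0$ or $+\infty$. We do not need this, and allow arbitrary guards $g_0$ and $g_f$.

**Theorem 3.** *Reachability is decidable for safe GTA. More precisely, the zone algorithm of Section 4 terminates with the correct answer on every safe GTA.*

From now on we fix a safe GTA $\mathcal A$, and the least $M\in\mathbb N$ such that all its atoms, including those of $g_0$ and $g_f$, are $M$-bounded.

## 4 Symbolic enumeration

This section follows [1, Section 5] and does not use safety.

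### 4.1 The simulation relation

For a set $G$ of atoms, define a preorder on valuations by
$$v\preceq_G w\quad\text{if}\quad v+\delta\models\theta\ \Longrightarrow\ w+\delta\models\theta\qquad\text{for all }\theta\in G\text{ and }\delta\ge0 .$$
Sets of atoms are propagated backwards through programs:

- $\mathsf{pre}(g,G)$ is $G$ together with the atoms of $g$.
- $\mathsf{pre}([R],G)$ consists of the atoms of $G$ with each clock of $R$ replaced by $0$. It also contains $0-y<+\infty$ whenever $G$ has an atom $x-y\le-\infty$ with $x\in X_F\cap R$ and $y\in X_F\setminus R$.
- $\mathsf{pre}(p_1;p_2,G)=\mathsf{pre}(p_1,\mathsf{pre}(p_2,G))$.

Let $\mathcal G$ be the least map such that $\mathcal G(q)$ contains $x\le0$ for all $x\in X_F$, the atoms of $g_f$ if $q\in Q_f$, and $\mathsf{pre}(\mathrm{prog},\mathcal G(q'))$ for every transition $(q,a,\mathrm{prog},q')$. Only $M$-bounded atoms arise, so $\mathcal G$ is computable by iteration. We write $(q,v)\preceq_{\mathcal A}(q,w)$ if $v\preceq_{\mathcal G(q)}w$.

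**Remark 4.** We have made two small additions to the map $\mathcal G$ of [1]. The atoms of $g_f$ are needed to preserve acceptance. The atom $0-y<+\infty$ is needed for the program $\langle x=0;[x];x-y\le-\infty\rangle$ on two future clocks. Without it, $(x,y)=(0,-\infty)$ would be declared to simulate $(0,-1)$, although only the latter can execute the program. Our finiteness theorem holds for every set of $M$-bounded atoms, so it covers both versions.

**Lemma 5.** *Let $(q,v)\preceq_{\mathcal A}(q,w)$. If $(q,v)$ is accepting, so is $(q,w)$. If a delay or a transition leads from $(q,v)$ to $(q',v')$, then it also leads from $(q,w)$ to some $(q',w')$ with $(q',v')\preceq_{\mathcal A}(q',w')$.*

*Proof.* Acceptance and delays are handled by the atoms of $g_f$ and the atoms $x\le0$. For transitions, it suffices to prove the following when $p$ is a guard or a change: if $v\preceq_{\mathsf{pre}(p,G)}w$ and $p$ transforms $v$ into $v'$, then $p$ transforms $w$ into some $w'$ with $v'\preceq_Gw'$. This is immediate for a guard.

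For $p=[R]$, let $w'$ agree with $v'$ on $R$ and with $w$ elsewhere. Consider an atom $\theta=(x-y\triangleleft c)$ of $G$. If $x,y\notin R$, then $\theta\in\mathsf{pre}(p,G)$ and its clocks are unchanged. If $x,y\in R\cup\{0\}$, then $v'$ and $w'$ agree on them. Otherwise $\theta$ is diagonal and exactly one of its clocks is in $R$. Let $\alpha\le0$ be the new value of that clock.

- If $\alpha$ is finite, then $\theta$ holds in $v'$ exactly when its image in $\mathsf{pre}(p,G)$ holds in $v+(-\alpha)$. The same is true of $w'$ and $w$, so $v'\models\theta$ implies $w'\models\theta$.
- If $\alpha=-\infty$, suppose that $v'\models\theta$ and $w'\not\models\theta$. This forces $x\in R$, $w(y)=-\infty$, and $v(y)$ finite. Take the atom $0-y\triangleleft c$ if $c\ne-\infty$, and $0-y<+\infty$ otherwise. It belongs to $\mathsf{pre}(p,G)$, holds in $v+\delta$ for large $\delta$, and fails in $w+\delta$. This is a contradiction. ∎

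### 4.2 Zones and the reachability algorithm

For a path $\pi$ from $q_0$ to $q$, let $Z_\pi$ be the set of last valuations of the runs along $\pi$. These sets are the *reachable zones*, and the pairs $(q,Z_\pi)$ are the reachable *nodes* of the zone graph. The successor of $(q,Z_\pi)$ by a transition $t$ from $q$ to $q'$ is $(q',Z_{\pi t})$.

Write $Z\preceq_GZ'$ if for each $v\in Z$ there is $w\in Z'$ with $v\preceq_Gw$. The node $(q,Z)$ is *simulated* by $(q,Z')$ if $Z\preceq_{\mathcal G(q)}Z'$. The simulation $\preceq_{\mathcal A}$ is *finite* if every infinite sequence of reachable nodes contains a node simulated by an earlier one.

The algorithm first stores the node of the empty path. It then computes the successors of stored nodes, and stores each one that is not simulated by a node already stored. It answers Yes when a stored node contains an accepting configuration. It answers No when all successors have been processed without finding one.

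These steps are effective. After a case split on which clock values are infinite, the zones and the tests are expressible in the first-order theory of $(\mathbb R,+,<,1)$, which is decidable [9]. The efficient implementation given in [1] is not needed here.

**Lemma 6.** *If the algorithm terminates, its answer is correct.*

*Proof.* Stored nodes contain only reachable configurations, so a Yes is correct. Suppose the answer is No. We show by induction on runs that every reachable configuration is simulated by a configuration of a stored node.

Initial configurations lie in the first node. For a delay, apply Lemma 5 and the closure of each $Z_\pi$ under delays. For a transition, Lemma 5 gives a simulating configuration in a successor of a stored node, and this successor is stored or simulated by a stored node.

No stored node contains an accepting configuration. By Lemma 5, no reachable configuration is accepting. ∎

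## 5 Runs of safe GTA and their properties

### 5.1 Ages

We split each transition of a run into its guards and changes. The run becomes a sequence of valuations $v_0,\dots,v_n$ in which every step is a delay, a guard or a change. The guard $g_0$ counts as tested at position $0$. We now measure all dates backwards from the end of the run.

**Definition 7 (Ages).** Let $d_i$ be the total delay after position $i$. The *age* of $x\in X_0$ at position $i$ is
$$a_i(x)=v_i(x)+d_i .$$
The values $a_0(x)$ and $a_n(x)$, for $x\in X_0$, are the *boundary ages* of the run.

For $x\in X$, the age is the value that $x$ would have at the end of the run if it were never changed again. A finite negative age is thus a deadline that still lies ahead when the run ends. Note that $a_n=v_n$, that $a_i(0)=d_i$, and that
$$a_i(x)-a_i(y)=v_i(x)-v_i(y).$$
The age of $x\in X$ stays constant until $x$ is reset or released. The ages of $0$ and of history clocks are non-negative.

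**Lemma 8.** *Suppose that an atom $x-y\triangleleft c$ is tested at position $i$, and that $a_i(x)$ and $a_i(y)$ are both finite and negative. Then both are boundary ages.*

*Proof.* This is clear for an atom of $g_0$, so consider an atom of a program. Since their ages are negative, $x$ and $y$ are future clocks, and hence belong to $X_D$. Suppose $x$ is released after position $i$, for the first time in the step from $j$ to $j+1$. By safety $v_j(x)\in\{0,-\infty\}$, so $a_i(x)=a_j(x)\in\{d_j,-\infty\}$. This contradicts the hypothesis. Hence $a_i(x)=a_n(x)$, and likewise for $y$. ∎

**Remark 9.** This is our only use of safety. Iterating the unsafe program $\langle[z];z-y=-1;[y];y-z=0\rangle$ creates an arbitrarily long chain of linked deadlines that are discarded while still ahead. Such chains encode the counters in the undecidability proof of [1].

### 5.2 Retiming a run

For $\alpha,\beta\in\overline{\mathbb R}$, write $\alpha\sim_K\beta$ if
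$$\alpha\triangleleft c\iff\beta\triangleleft c\qquad\text{for all }{\triangleleft}\in\{<,\le\}\text{ and }c\in\{-K,\dots,K\}\cup\{\pm\infty\}.$$
This equivalence has $4K+5$ classes.

**Definition 10 (Retiming).** A *retiming* of a run is a map $\psi$ from its finite ages to $\mathbb R$, with $\psi(0)=0$, such that
$$\psi(s)-\psi(t)\ \sim_M\ s-t \tag{$*$}$$
whenever $s\ge0$, or $t\ge0$, or both $s$ and $t$ are boundary ages.

We put $\psi(\pm\infty)=\pm\infty$, so that $(*)$ also holds when $s$ or $t$ is infinite. A retiming need not be monotone.

**Lemma 11.** *Let $\psi$ be a retiming of a run along $\pi$ with ages $a_i$ and last valuation $u$. Then the maps $\psi\circ a_i$ are the ages of a run along $\pi$. Its last valuation is $\psi\circ u$, which satisfies the same $M$-bounded atoms as $u$.*

*Proof.* Put $v_i'(x)=\psi(a_i(x))-\psi(d_i)$. Since $d_i\ge0$, condition $(*)$ gives $v'_i(x)\sim_Mv_i(x)$. So $v'_i$ is a valuation, and a clock that is $0$ in $v_i$ is $0$ in $v_i'$. We check each kind of step.

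*Delay.* The ages of the clocks in $X$ do not change. Hence $v'_{i+1}=v'_i+\delta$ for $\delta=\psi(d_i)-\psi(d_{i+1})$, and $\delta\ge0$ by $(*)$.

*Change $[R]$.* We have $d_{i+1}=d_i$, and ages outside $R$ do not change. So $v'_{i+1}$ agrees with $v'_i$ outside $R$. The history clocks of $R$ are $0$ in $v_{i+1}$, hence in $v'_{i+1}$.

*Guard.* No age changes, so $v'_{i+1}=v'_i$. For any atom $x-y\triangleleft c$ tested at position $i$, including those of $g_0$, Lemma 8 shows that $(*)$ applies to $a_i(x)$ and $a_i(y)$. The atom therefore still holds, since
$$v'_i(x)-v'_i(y)=\psi(a_i(x))-\psi(a_i(y))\sim_Mv_i(x)-v_i(y).$$

In the new run, the total delay after position $i$ is $\psi(d_i)$, so its ages are $\psi\circ a_i$. It ends in $\psi\circ a_n=\psi\circ u$. The last assertion follows from $(*)$, because the values of $u$ are boundary ages. ∎

### 5.3 The retiming lemma: from types to simulation

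List the boundary ages of a run, in a fixed order, as a tuple $b=(b_1,\dots,b_m)$ with $m=2|X|+2$. One entry is always $a_n(0)=0$.

**Definition 12 (Type).** Two runs with tuples $b$ and $b'$ have the same *type* if $b_k-b_l\sim_{2M}b'_k-b'_l$ for all $k,l$.

There are at most $N=(8M+5)^{m^2}$ types.

**Lemma 13.** *Let $\rho$ be a run along $\pi$. Let $\rho'$ be a run of the same type, along any path, with last valuation $v$. Then some $w\in Z_\pi$ agrees with $v$ on the future clocks and satisfies $v\preceq_Gw$ for every set $G$ of $M$-bounded atoms.*

*Proof.* Let $b$ and $b'$ be the tuples of $\rho$ and $\rho'$. Comparing with the entry $0$ gives $b_k\sim_{2M}b'_k$ for all $k$.

*Aligning the near ages.* Call $k$ *near* if $|b_k|\le M$. For near $k,l$ we have $|b_k-b_l|\le2M$, and therefore
$$\lfloor b_k-b_l\rfloor=\lfloor b'_k-b'_l\rfloor\qquad\text{and}\qquad\lfloor b_k\rfloor=\lfloor b'_k\rfloor .$$
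Fractional parts satisfy $\{s\}\ge\{t\}$ exactly when $\lfloor s-t\rfloor=\lfloor s\rfloor-\lfloor t\rfloor$. So the fractional parts of the near entries, including the entry $0$, are ordered in the same way in $b$ and in $b'$, with the same ties.

Linear interpolation now gives an increasing bijection $\varphi$ of $[0,1)$ that sends $\{b_k\}$ to $\{b'_k\}$ for all near $k$. Extend it to $\mathbb R$ by $\varphi(s+1)=\varphi(s)+1$. Then $\varphi$ fixes the integers, and $\varphi(b_k)=b'_k$ for near $k$. Since $s\triangleleft t+c\iff\varphi(s)\triangleleft\varphi(t)+c$ for every integer $c$, the map $\varphi$ satisfies $(*)$ for all reals $s,t$.

*Replacing the distant deadlines.* For a finite age $s$ of $\rho$, define
$$\psi(s)=\begin{cases}b'_k&\text{if }s=b_k<-M\text{ for some }k,\\ \varphi(s)&\text{otherwise.}\end{cases}$$
This is well defined, since $b_k-b_l=0$ implies $b'_k-b'_l=0$. We have $\psi(0)=0$, and by construction:

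- **(a)** either $\psi(s)=\varphi(s)$, or both $s$ and $\psi(s)$ lie in $(-\infty,-M)$;
- **(b)** either $\psi(b_k)=b'_k$, or $b_k$, $\psi(b_k)$ and $b'_k$ all lie in $(M,+\infty)$.

We check that $\psi$ is a retiming of $\rho$. If $t\ge0$, then $\psi(t)=\varphi(t)\ge0$. By (a), either $\psi$ agrees with $\varphi$ on both $s$ and $t$, or both sides of $(*)$ lie in $(-\infty,-M)$. In either case $(*)$ holds. The case $s\ge0$ is symmetric. If $s=b_k$ and $t=b_l$ are negative boundary ages, then (b) gives $\psi(s)-\psi(t)=b'_k-b'_l\sim_Ms-t$.

*Comparing the last valuations.* Let $u$ be the last valuation of $\rho$, and let $w=\psi\circ u$. By Lemma 11, $w\in Z_\pi$, and $w$ satisfies the same $M$-bounded atoms as $u$. So does $v$, since the two runs have the same type. Hence $v+\delta$ and $w+\delta$ agree on the $M$-bounded diagonal atoms, for every $\delta\ge0$.

By (b), for each clock $x$ the values $v(x)$ and $w(x)$ are equal or both lie in $(M,+\infty)$. So $v$ and $w$ agree on the future clocks. The same alternative holds after adding $\delta$, so $v+\delta$ and $w+\delta$ also agree on the $M$-bounded non-diagonal atoms. ∎

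## 6 Finiteness of the simulation relation

**Theorem 14.** *Let $G$ be any set of $M$-bounded atoms. Among any $2^N+1$ reachable zones of $\mathcal A$, there are two with $Z\preceq_GZ'$ and $Z'\preceq_GZ$. In particular, the simulation $\preceq_{\mathcal A}$ is finite.*

*Proof.* Let $T(\pi)$ be the set of types of the runs along $\pi$. Suppose $T(\pi')\subseteq T(\pi)$. Each $v\in Z_{\pi'}$ is the last valuation of a run along $\pi'$, and some run along $\pi$ has the same type. Lemma 13 therefore gives $Z_{\pi'}\preceq_GZ_\pi$. The first claim follows, because $T(\pi)$ takes at most $2^N$ values.

In an infinite sequence of reachable nodes, some state $q$ occurs infinitely often. Applying the first claim with $G=\mathcal G(q)$ proves finiteness. ∎

*Proof of Theorem 3.* The algorithm never stores a node that is simulated by a node stored earlier. By Theorem 14 it stores at most $|Q|\cdot2^N$ nodes, so it terminates. Its answer is correct by Lemma 6. ∎

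We also recover the fact that no pruning is needed when all clocks are future clocks [8, 2, 1].

**Corollary 15.** *A safe GTA without history clocks has at most $2^N$ reachable zones.*

*Proof.* In this case Lemma 13 gives $w=v$. Hence $T(\pi)=T(\pi')$ implies $Z_\pi=Z_{\pi'}$. ∎

## 7 Complexity of the reachability problem

**Theorem 16.** *Reachability for safe GTA is PSPACE-complete, with constants written in binary.*

*Proof.* Timed automata are safe GTA without future clocks, and their reachability problem is PSPACE-hard [4]. For the upper bound, suppose that $\mathcal A$ has an accepting run. We show that it has one in which every clock value and every delay has polynomially many bits.

*A short run.* Take an accepting run with the least possible number $\ell$ of transitions. For $0\le j\le\ell$, let $\rho_j$ be a prefix with exactly $j$ transitions. If $\ell\ge|Q|N$, then two prefixes $\rho_i$ and $\rho_j$, with $i<j$, have the same type and end in the same state. By Lemma 13, some run with $i$ transitions ends in a configuration that simulates the last configuration of $\rho_j$. By Lemma 5, it extends to an accepting run with $\ell-(j-i)$ transitions, a contradiction. Thus $\ell<|Q|N$.

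Let $P$ bound the number of guards and changes in a program. After consecutive delays are merged, the run has at most
$$L=|Q|\,N\,(P+2)\,(|X|+1)$$
distinct finite ages. The number $L$ has polynomially many bits.

*Small values.* We use a standard discretization. Choose an increasing bijection $\varphi$ of $\mathbb R$, with $\varphi(s+1)=\varphi(s)+1$, that sends the distinct fractional parts of the finite ages, in increasing order, to $0,1/L,2/L,\dots$. Apply $\varphi$ to these ages. Then, keeping $0$ fixed, shrink to $M+1$ every longer gap between consecutive images.

Neither operation changes the $\sim_M$-class of a difference, so their composition is a retiming. Lemma 11 yields a run along the same path, and this run is accepting because the atoms of $g_f$ are $M$-bounded. Its delays and finite clock values are differences of finite ages. They are therefore multiples of $1/L$, of absolute value at most $L(M+1)$.

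A nondeterministic machine can guess a run with such values one step at a time. It stores only the current valuation and the current state or position in a program. This takes polynomial space, and NPSPACE equals PSPACE [12]. ∎

## 8 Conclusion

Safety has one consequence that matters for reachability: when a guard compares two deadlines that are still ahead at the end of a run, both are visible at the boundary of the run. A region of the boundary ages is then enough to retime the run. Finiteness of the simulation and the PSPACE bound both follow by counting these regions.

Theorem 16 concerns the decision problem. For the number of nodes stored by the zone algorithm, our bound remains doubly exponential. Retiming also preserves paths but not timed words, so it does not answer the question in [1] of whether safe GTA can be translated into timed automata.

## References

1. S. Akshay, P. Gastin, R. Govind, A. R. Joshi, B. Srivathsan. A unified model for real-time systems: symbolic techniques and implementation. *CAV 2023*. Section numbers refer to arXiv:2305.17824.
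2. S. Akshay, P. Gastin, R. Govind, B. Srivathsan. Simulations for event-clock automata. *Logical Methods in Computer Science* 20(3), 2:1–2:41, 2024.
3. S. Akshay, P. Gastin, R. Govind, B. Srivathsan. MITL model checking via generalized timed automata and a new liveness algorithm. *CONCUR 2024*. arXiv:2407.08452.
4. R. Alur, D. L. Dill. A theory of timed automata. *Theoretical Computer Science* 126(2), 183–235, 1994.
5. R. Alur, L. Fix, T. A. Henzinger. Event-clock automata: a determinizable class of timed automata. *Theoretical Computer Science* 211, 253–273, 1999.
6. M. Bojańczyk, S. Lasota. A machine-independent characterization of timed languages. *ICALP 2012*, LNCS 7392, 92–103.
7. L. Bozzelli, A. Montanari, A. Peron. Taming the complexity of timeline-based planning over dense temporal domains. *FSTTCS 2019*.
8. D. L. Dill. Timing assumptions and verification of finite-state concurrent systems. *Automatic Verification Methods for Finite State Systems*, LNCS 407, 197–212, 1989.
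9. J. Ferrante, C. Rackoff. A decision procedure for the first order theory of real addition with order. *SIAM Journal on Computing* 4(1), 69–76, 1975.
10. P. Gastin, S. Mukherjee, B. Srivathsan. Fast algorithms for handling diagonal constraints in timed automata. *CAV 2019*. arXiv:1904.08590.
11. G. Geeraerts, J.-F. Raskin, N. Sznajder. Event clock automata: from theory to practice. *FORMATS 2011*. arXiv:1107.4138.
12. W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *Journal of Computer and System Sciences* 4(2), 177–192, 1970.
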